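\documentclass{amsart}

\usepackage{amssymb,latexsym}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Non-real zeros of the first three derivatives]{Non-real zeros of the first three derivatives of strictly non-real meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All strictly non-real meromorphic functions $f$ in the plane are found for which $f$, $f'$, $f''$ and $f'''$ have finitely many non-real zeros. Nothing is assumed about the growth or the poles of $f$. It follows that if these four functions have only real zeros then so has every derivative of $f$. The number three is optimal: when only $f$, $f'$ and $f''$ are required to have real zeros, $f$ may have non-real poles with any prescribed sequence of multiplicities.
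\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the reality of the zeros of the derivatives of a function $f$ meromorphic in the plane. Write $\widetilde f(z) = \overline{f(\bar z)}$. Then $f$ is real if $\widetilde f = f$, and strictly non-real if $\widetilde f/f$ is non-constant. P\'olya asked in 1914 which entire functions have, together with all their derivatives, only real zeros. The answer was given in \cite{HW} for real functions and in \cite{HSW} for strictly non-real functions, and in both cases it is decided by the first two derivatives. For real entire functions the hypothesis on $f'$ may even be omitted \cite{BEL,SS}. The strictly non-real result also allows real poles.

\begin{thm}[\cite{HSW}]\label{thmHSW}
Let $f$ be strictly non-real and meromorphic in the plane, with only real poles, and let $f$, $f'$ and $f''$ have only real zeros. Then, up to a constant factor and a real affine change of variable, $f(z)$ is one of
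$$
e^{Bz}, \quad e^{iz}-1, \quad \exp(e^{iz}), \quad \exp(K(iz-e^{iz})), \quad
\frac{\exp(-2iz-2e^{2iz})}{\sin^2 z}, \quad \frac1{e^{iz}-1},
$$
where $B \in \C$ and $K \leq -1/4$.
\end{thm}

Once the poles are unrestricted the problem changes character. Hinkkanen \cite{Hin1,Hin2,Hin3} solved P\'olya's problem for arbitrary meromorphic functions, but used the whole sequence of derivatives in order to reduce to the case of at most two poles. Real functions with unrestricted location of poles, for which $f'$ has finitely many zeros, were treated by Langley in \cite{La09}. He later showed that in the strictly non-real case a finite number of derivatives is enough.

\begin{thm}[\cite{La20}]\label{thmLa}
Let $f$ be strictly non-real and meromorphic in the plane, and let $f^{(m)}$ have finitely many non-real zeros for $0 \leq m \leq 12$. Then either $f'/f$ is rational, or
\begin{equation}\label{form1}
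f(z) = A \left( 1 - R(z) e^{icz} \right), \quad A \in \C \setminus \{0\}, \quad c \in \R \setminus \{0\},
\end{equation}
where $R$ is rational and $|R| = 1$ on $\R$. If, moreover, $f$, $f'$, $f''$ and $f'''$ have only real zeros, then $f(z)$ is one of
\begin{equation}\label{form2}
(\alpha z+\beta)^n, \quad \frac{\alpha z+\beta}{\gamma z+\delta}, \quad e^{\alpha z+\beta} - \gamma
\qquad (\alpha, \beta, \gamma, \delta \in \C, \ n \in \Z).
\end{equation}
\end{thm}

It is also proved in \cite{La20} that (\ref{form2}) holds if $f^{(m)}$ has only real zeros for $0 \leq m \leq 9$, and it is remarked there that the numbers $12$ and $9$ are very unlikely to be sharp. By Theorem \ref{thmHSW} neither can be lowered to $2$. The main result below shows that the correct number is $3$ in both cases.

\begin{thm}\label{thm1}
Let $f$ be a strictly non-real meromorphic function in the plane such that $f$, $f'$, $f''$ and $f'''$ have finitely many non-real zeros. Then either $f'/f$ is rational, or $f$ is given by (\ref{form1}) with $R$ rational and $|R|=1$ on $\R$.
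\end{thm}

\begin{thm}\label{thm2}
Let $f$ be a strictly non-real meromorphic function in the plane such that $f$, $f'$, $f''$ and $f'''$ have only real zeros. Then $f$ has one of the forms (\ref{form2}), and no derivative $f^{(m)}$ with $m \geq 1$ has any zeros.
\end{thm}

Theorem \ref{thmHSW} might suggest that dropping the hypothesis on $f'''$ adds only a few more functions to the list. When non-real poles are admitted this is far from the truth.

\begin{thm}\label{thm3}
Let $m_1, m_2, \ldots$ be any non-empty finite or infinite sequence of positive integers. Then there exists a strictly non-real meromorphic function $f$ in the plane, without zeros, such that $f'$ and $f''$ have only real zeros, and the poles of $f$ are distinct non-real points $z_1, z_2, \ldots$ with multiplicities $m_1, m_2, \ldots$.
\end{thm}

The proof of Theorem \ref{thm1} starts from the auxiliary functions of \cite[\S3]{La20}, which compare $f^{(m)}f^{(m+2)}/(f^{(m+1)})^2$ with its reflection, and it uses normal families as in \cite{La09,La20}. With three derivatives only two such functions are available, called $U$ and $V$ below. They are treated here as the coefficients of a system of differential equations for $f/f'$ and its reflection. Estimates which are uniform in a half-plane are carried down to the real axis, where the singularities of the system turn out to be incompatible with $f$ being meromorphic, except in the case (\ref{form1}). The use in \S\ref{Urational} of an inverse branch of a Newton function as a self-map of the half-plane goes back to \cite{BEL,SS}.

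\section{Preliminaries}

Throughout, $z = x+iy$ and $\HH = \{ z : y > 0\}$, and the notation of Nevanlinna theory is that of \cite{Hay}. The following known results are required.

\begin{lem}[\cite{La93}]\label{lemHay}
If $\phi$ is meromorphic in the plane and $\phi$ and $\phi''$ have finitely many zeros, then $\phi'/\phi$ is rational.
\end{lem}

\begin{lem}[\cite{BLa}]\label{norfam}
The logarithmic derivatives $\phi'/\phi$ of those meromorphic functions $\phi$ on a given domain for which $\phi\phi''$ has no zeros form a normal family.
\end{lem}

The next lemma combines \cite[Lemmas 2.2 and 2.3]{La20} with the standard properties of the Tsuji characteristic. It rests on Frank's method \cite{FHP} and an inequality of Levin and Ostrovskii \cite{LeO}.

\begin{lem}[\cite{La09,La20}]\label{lemgrowth}
Let $f$ be meromorphic in the plane, and let $f$ and $f'''$ have finitely many non-real zeros. Let $\Phi$ be a rational expression in $f'/f$, $\widetilde f'/\widetilde f$ and their derivatives. If $N(r, \Phi) = O(r \log r)$ then $T(r, \Phi) = O(r \log r)$.
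\end{lem}

\begin{lem}\label{lemav}
Let $G$ be meromorphic of finite order in the plane, and suppose that $G(z) \to \infty$ as $z \to \infty$ with $|x| \leq K|y|$, for every $K>0$. Then each finite asymptotic value $\alpha$ of $G$ is a limit point of critical values of $G$.
\end{lem}
\begin{proof}
Otherwise the theorem of Bergweiler and Eremenko \cite{BE} shows that $G^{-1}$ has a direct singularity over $\alpha$. Thus some component $D$ of a set $\{ |G - \alpha| < \varepsilon\}$ contains no $\alpha$-points, and $\log (\varepsilon/|G-\alpha|)$, extended by $0$ outside $D$, is a non-constant subharmonic function of finite order. But the angular measure of $D \cap \{|z| = r\}$ tends to $0$, so that this function has infinite order by \cite[pp.116-7]{Tsuji}.
\end{proof}

Some standard consequences of the Herglotz representation will be used without further reference. Let $\psi \not\equiv 0$ be analytic on $\HH$ with $\im \psi \geq 0$. There exists $s \geq 0$ such that $\im \psi(z) \geq sy$, while $\psi(z)/z$ and $\psi'(z)$ tend to $s$ as $z \to \infty$ non-tangentially. Also $|\psi(z)| + |\psi'(z)| = O(|z|^2)$ for $y \geq 1$, and $|\psi(\zeta)/\psi(z)|$ lies between positive absolute constants for $|\zeta - z| \leq y/2$. Finally, if $y \im \psi(iy)$ is bounded as $y \to \infty$, then $\psi(iy) = c + O(1/y)$ with $c \in \R$.

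\section{Proof of Theorem \ref{thm1}: the first part}\label{first}

Let $f$ satisfy the hypotheses of Theorem \ref{thm1}, with $f'/f$ transcendental, and put $g = \widetilde f$. Define
\begin{equation}\label{defs}
L_j = \frac{f^{(j+1)}}{f^{(j)}}, \quad h = \frac1{L_0}, \quad h_1 = \frac1{L_1}, \quad
X = 1 - h' = \frac{h}{h_1}, \quad X_1 = 1 - h_1' = \frac{L_2}{L_1},
\end{equation}
and let $M_j, k, k_1, Y, Y_1$ be the corresponding functions for $g$. Every zero of $h$ is a zero or a pole of $f$, of multiplicity $m$ say, and $h'$ equals $1/m$ or $-1/m$ there accordingly. The function $\lambda = X'/X$ satisfies
\begin{equation}\label{lam}
\lambda = L_0 - 2L_1 + L_2, \quad h\lambda = 1 - 2X + XX_1, \quad h_1 \lambda = \frac1X - 2 + X_1 .
\end{equation}
Since $X$ and $X_1$ are finite and non-zero at poles of $f$, they have finitely many non-real zeros and poles. Hence $X/Y$ and $X_1/Y_1$ have finitely many zeros and poles, and have modulus $1$ on $\R$. As in \cite[Lemma 3.2]{La20}, Lemma \ref{lemgrowth} gives
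\begin{equation}\label{UV}
U = \frac XY = R_0(z) e^{iaz}, \quad V = \frac{X_1}{Y_1} = R_1(z) e^{ibz},
\end{equation}
where $a, b \in \R$ and the $R_j$ are rational, with $|R_j| = 1$ on $\R$. Thus $u = U'/U$ and $v = V'/V$ are rational, with $u = ia + O(|z|^{-2})$ and $v = ib + O(|z|^{-2})$ at infinity, and
\begin{equation}\label{u}
u = \lambda - \widetilde\lambda = (L_0 - M_0) - 2(L_1 - M_1) + (L_2 - M_2).
\end{equation}
Interchanging $f$ and $g$ replaces $(a,b)$ by $(-a,-b)$. Next, let
\begin{equation}\label{Delta}
\Delta = h_1 - Vk_1, \quad \hbox{so that} \quad \Delta' = 1 - V - V'k_1, \quad X\Delta = h - UVk .
\end{equation}
Differentiating the last relation, and using it again to remove $k = Yk_1$, yields
\begin{equation}\label{ode}
\Delta X' + \left( 2(1-V) - u\Delta \right) X + uh = 1 - UV .
\end{equation}

\begin{lem}\label{lempoles}
A simple real pole of $h$ is a zero of $u$, and a simple real pole of $h_1$ is a zero of $v$. At real multiple zeros of $f$ and $f'$ respectively, $U=1$ and $V=1$.

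If $U$ is non-constant and $h$ has infinitely many poles, then $ab < 0$ and $a + b \neq 0$, and all but finitely many poles of $h$ have the same multiplicity $p$ and are zeros of $V-1$.
\end{lem}
\begin{proof}
The first part is in \cite[Lemma 3.3]{La20}, but the computation is needed for the second. Let $t$ be a real pole of $h$ of multiplicity $p$, and write $L_1 = p/(z-t) + s + O(z-t)$. Then $L_0(t) = 0$ and
$$
L_2 = L_1 + \frac{L_1'}{L_1} = \frac{p-1}{z-t} + s + \frac sp + O(z-t),
$$
so that $u(t) = (s - \bar s)(1-p)/p$ by (\ref{u}). This vanishes if $p=1$, and the same argument applies to $h_1$. At a real zero of $f$ of multiplicity $m \geq 2$ both $X$ and $Y$ equal $1 - 1/m$, and similarly for $f'$.

If $p \geq 2$ then $X_1 = 1 - 1/p + 2s(z-t)/p^2 + \ldots$, which gives
$$
V(t) = 1, \quad v(t) = \frac{2(s - \bar s)}{p(p-1)} = - \frac{2u(t)}{(p-1)^2}.
$$
Suppose that $U$ is non-constant and that there are infinitely many such $t$. For large $|t|$ it follows that $u(t) \neq 0$, $p \geq 2$ and $v(t) \neq 0$. Thus $V$ is non-constant with infinitely many $1$-points, so $b \neq 0$, and $(p-1)^2 = -2a/b$ for large $|t|$. Finally $a + b \neq 0$, because $2$ is not a square.
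\end{proof}

\begin{lem}\label{lemlocal}
There exist positive constants $\delta$, $C$ and $y_*$ such that the following statements, and their analogues for $g$, hold at every $z$ with $y \geq y_*$.\\
(a) If $|h| \leq Ky$ then $|X| + y|X'| \leq C_K$, and if $|h_1| \leq Ky$ then $|X_1| \leq C_K$, where $C_K$ depends only on $K>0$.\\
(b) If $|h| \leq \delta y$ then $|\lambda| \leq C/y$ and $|XX_1| \geq 1/2$. If $|h_1| \leq \delta y$ then $|X_1| \geq 1/2$.\\
(c) If $|X_1| \leq \delta$ then $|\lambda| \leq C/y$.\\
(d) If $|\lambda| > C/y$ then $|h| > \delta y$, and either $|h_1| > y$ or $|h_1| \leq C/(2|\lambda|) < y/2$.
\end{lem}
\begin{proof}
If $y_*$ is large then the functions $\eta(\zeta) = h(z + y\zeta)/y$ and $\eta(\zeta) = h_1(z+y\zeta)/y$ are analytic on $|\zeta| < 1/2$, and they form a normal family by Lemma \ref{norfam}, applied to $f$ and $f'$. Those with $|\eta(0)| \leq K$ are locally uniformly bounded, which proves (a).

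All zeros of these functions arise from poles of $f$, so that $\eta' < 0$ at each of them. By Hurwitz' theorem, any limit function with $\eta(0) = 0$ has $\eta'(0) \leq 0$. Hence, for small $\delta$, the inequality $|h| \leq \delta y$ implies $\re X \geq 9/10$, and $|h_1| \leq \delta y$ implies $\re X_1 \geq 9/10$. Now (b) follows from (a) and the formula $XX_1 = 2X - 1 + h\lambda$, after reducing $\delta$.

If $\delta$ is small enough then, by (a) and (b), $|X_1| \leq \delta$ forces $|h| > \delta y$ and $|h_1| > \delta y$. Both (c) and (d) are now consequences of (a), (b) and the formula $\lambda = 1/h + (X_1 - 2)/h_1$, once $C$ has been enlarged.
\end{proof}

Suppose that $h$ has finitely many poles. Then $h$ and $X$ have order at most $1$ by Lemma \ref{lemgrowth}, and (\ref{UV}) and Hadamard's theorem give
\begin{equation}\label{Pi}
X(z) = S(z) e^{iaz/2} \Pi(z),
\end{equation}
where $S$ is rational and $\Pi$ is a real entire function of order at most $1$, with only real zeros $t_j$. With $\rho = \Pi'/\Pi$ this leads to
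\begin{equation}\label{rho}
\lambda = \frac{ia}2 + \rho + O\left( \frac1{|z|} \right), \quad
\im \rho(z) = - \sum_j \frac{y}{|z - t_j|^2}, \quad \rho(iy) = o(y).
\end{equation}

\begin{lem}\label{lemfew}
Assume that $h$ has finitely many poles.\\
(i) If $a < 0$ then there exists $y_0$ such that, on $y \geq y_0$, the function $h_1$ is bounded, $|h| > \delta y$, $|X| \geq 1$ and $|\lambda| \geq |a|/4$. Moreover $k_1$ is bounded on each line $y = y_1 \geq y_0$.\\
(ii) If $a = 0$ and $\Pi$ has infinitely many zeros then, as $z \to \infty$ in any sector $|x| \leq Ky$,
$$
|h| > \delta y, \quad |k| > \delta y, \quad |h_1| + |k_1| = O(1/|\rho|) = o(y).
$$
\end{lem}
\begin{proof}
Let $\Sigma$ be the half-plane $y \geq y_0$ in case (i), and its intersection with the sector in case (ii), where $y_0$ is large. By (\ref{rho}), $y \im \lambda \to -\infty$ uniformly as $y \to \infty$ in $\Sigma$, and $\im \lambda \leq a/4$ in case (i). Since $\Sigma$ is connected, Lemma \ref{lemlocal}(d) shows that $|h| > \delta y$, and that either $|h_1| > y$ throughout $\Sigma$ or $|h_1| \leq C/|\lambda|$ throughout $\Sigma$. The first alternative is impossible, because it gives
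$$
\frac{\partial}{\partial y} \log |h_1| = \im ( \lambda - L_0 + L_1 ) = \im \lambda + O(1/y) < 0 .
$$
In case (ii) the same reasoning applies to $g$, so that only the assertion about $k_1$ in (i) remains.

Let $z = x + iy_1$ with $|x|$ large. Since $a<0$, and $|\Pi(x+it)|$ is even in $t$ and non-decreasing in $|t|$, formula (\ref{Pi}) gives $|X(x+it)| \leq 2|X(z)|$ for $|t| \leq y_1$. Integration of $h' = 1-X$ from $z$ to $\bar z$ now yields
$$
|k(z)| = |h(\bar z)| \leq |h_1(z) X(z)| + 2y_1 + 4y_1|X(z)| = O(|X(z)|) = O(|Y(z)|),
$$
and $k_1 = k/Y$.
\end{proof}

\section{The case where $U$ is constant}\label{Uconstant}

Assume in this section that $U$ is constant. Then $\ell = h - Uk$ satisfies $\ell' = 1 - U$. Moreover $\ell \not\equiv 0$, since otherwise $U=1$ and $h = k$, so that $g/f$ is constant. Since $\widetilde\lambda = \lambda$, the relation $XX_1 = UVYY_1$ and (\ref{lam}) give the two equivalent equations
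\begin{equation}\label{c1}
(1-V) XX_1 = V (1 - U - \ell \lambda),
\end{equation}
\begin{equation}\label{c2}
\lambda D = (V-1)(2X-1) + V(1-U), \quad \hbox{where} \quad D = (1-V)h + V\ell .
\end{equation}
The next three lemmas exclude every possibility for $V$, and so show that $U$ cannot be constant.

\begin{lem}
$V$ is not constant.
\end{lem}
\begin{proof}
Otherwise $\Delta' = 1-V$ is constant, and (\ref{ode}) gives $(\Delta^2 X)' = (1 - UV)\Delta$. Since $X$ is transcendental, $\Delta \equiv 0$. But then $V = 1$ and $\ell = X\Delta \equiv 0$ by (\ref{Delta}).
\end{proof}

\begin{lem}
$V$ is not transcendental.
\end{lem}
\begin{proof}
Assume without loss of generality that $b > 0$. Let $y_0$ be large, and let $\Omega$ be the region $y \geq y_0 + (10/b) \log (1+|x|)$, on which $V = O(|z|^{-10})$. By (\ref{c1}),
$$
hL_2 = XX_1 = O(|z|^{-9}) (1 + |\lambda|) \quad \hbox{on $\Omega$}.
$$
Lemma \ref{lemlocal}(b) therefore forces $|h| > \delta y \geq 1$, and (\ref{lam}) gives $L_2 = O(|z|^{-9})(1 + |L_1|)$. If $|L_1| \geq 1$ then $X_1 = L_2/L_1$ is small, contrary to Lemma \ref{lemlocal}(b). Hence $L_2 = O(|z|^{-9})$. Integration gives $A \neq 0$ with $f'' = 2A + O(|z|^{-8})$, $f' = 2Az + O(1)$ and $f = Az^2 + O(|z|)$, so that
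$$
h = z/2 + O(1), \quad 2X - 1 = O(1/|z|) \quad \hbox{as $z \to \infty$ in $\Omega$.}
$$

Let $V_0(z) = R_1(\infty) e^{ibz}$, and let $\zeta_n = \zeta_0 + 2\pi n/b$ be the solutions of $(2U-1)V_0 = 1$. For large positive $n$ let $\Gamma_n$ be a path of length $O(\log n)$ which descends vertically from a point of $\Omega$ to $\zeta_n + i/b$, and then describes the circle $|z - \zeta_n| = 1/b$. On any initial part of $\Gamma_n$ on which $|2X-1| \leq 1$,
$$
h = \frac z2 + O(\log n), \quad D = \frac z2 \left( 1 - (2U-1)V_0 \right) + O(\log n).
$$
Thus $1/D = O(1/n)$, and (\ref{c2}) gives $X' = O(1/n)$ and $2X - 1 = O(n^{-1} \log n)$. By continuity these estimates hold on all of $\Gamma_n$.

If $U \neq 1$ then (\ref{c2}) shows that, uniformly on $|\zeta| = 1/b$,
$$
\zeta_n \lambda(\zeta_n + \zeta) \to \frac{2(1-U)}{2U-1} \cdot \frac{e^{ib\zeta}}{1 - e^{ib\zeta}} .
$$
Hence the integral of $\lambda$ around the circle is non-zero and tends to $0$. This is impossible, since the integral of a logarithmic derivative lies in $2\pi i \Z$.

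If $U = 1$ then $\ell$ is a non-zero constant, and by (\ref{c2}) the logarithmic derivative of $f(2X-1)/X$ is
$$
\frac1h + \frac{\lambda}{2X-1} = \frac1h + \frac{V-1}{D} = \frac{\ell V}{hD}.
$$
At $\zeta_n + \zeta$ this is asymptotic to $4 \ell \zeta_n^{-2} e^{ib\zeta}/(1 - e^{ib\zeta})$, and the same contradiction arises.
\end{proof}

\begin{lem}
$V$ is not a non-constant rational function.
\end{lem}
\begin{proof}
Assume the contrary, and set
$$
\phi = \frac{V\ell}{V-1}, \quad \sigma = 1 - \phi', \quad \omega = \frac{1-UV}{1-V}, \quad \eta = h - \phi.
$$
The first three functions are rational, $\omega \not\equiv 0$, and (\ref{c2}) gives
\begin{equation}\label{c3}
\eta' = \sigma - X, \quad \lambda \eta = \omega - 2X .
\end{equation}
Real zeros of $f$ are zeros of $\ell$, so $f$ has finitely many zeros. By Lemma \ref{lempoles}, $f'$ has finitely many multiple zeros. Lemmas \ref{lemHay} and \ref{lempoles} now show that $X$ has infinitely many zeros $t$, and that all but finitely many are real zeros of $f''$, of multiplicity $q = q(t) \geq 2$, with $f(t)f'(t) \neq 0$. For large $|t|$ it follows from (\ref{c3}) that $\eta$ has a simple zero at $t$ and that $q \sigma(t) = \omega(t)$. In particular $\sigma \not\equiv 0$.

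Suppose first that $\omega/\sigma$ is non-constant. Then $q(t) \to \infty$, so $\overline N(r, 1/X) = S(r, h)$. Also $\lambda - 2\eta'/\eta = (\omega - 2\sigma)/\eta$, so $m(r, 1/\eta) = S(r,h)$. At a large zero of $\eta$ which is not a zero of $X$, (\ref{c3}) gives $X = \omega/2$ and $\eta' = \sigma - \omega/2 \neq 0$. The set $E$ of these points therefore has counting function $T(r,h) + S(r,h)$. Differentiating the second equation of (\ref{c3}) twice gives
$$
\lambda' \eta + \lambda(\sigma + X) = \omega', \quad
\lambda'' \eta + 2\sigma\lambda' + \lambda( \sigma' + \lambda X) = \omega'' .
$$
Thus on $E$ the function $\lambda$ agrees with $r_0 = \omega'/(\sigma + \omega/2)$, while $\lambda'$, and hence also $\Psi = (\lambda - r_0)/\eta$, agree with fixed rational functions. With finitely many exceptions the poles of $\Psi$ are precisely the zeros of $X$, and they are double. Hence $T(r, \Psi) = S(r,h)$, and $\Psi$ must be rational because of its values on $E$. But $\Psi$ has infinitely many poles.

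Therefore $\omega/\sigma$ is a constant integer $q \geq 2$. If $U \neq 1$ then $\ell = (1-U)(z - z_0)$ and $\phi = (1-\omega)(z - z_0)$, which gives $(z-z_0)\omega'/\omega = 1/q - 1$. This is impossible for rational $\omega$. So $U = 1$, $\omega = 1$, $\sigma = 1/q$, and $\phi$ is a polynomial of degree $1$. Logarithmic differentiation and (\ref{c3}) now show that
\begin{equation}\label{c4}
\eta^{2q} = A X^2 (1 - 2X)^{q-2}, \quad A \in \C \setminus \{0\}.
\end{equation}
Near each zero $t$ of $X$, this expresses $X$ as one of two fixed analytic functions of $\eta$, so that $\eta(t+z)$ solves one of two fixed initial value problems. It follows that $\eta$ is periodic. If $h = \eta + \phi$ had finitely many zeros then it would take all the values of an arithmetic progression finitely often, contrary to Picard's theorem. So $h$ has a sequence of zeros tending to infinity. At these points $|X| \leq 2$ and $\eta = -\phi \to \infty$, which contradicts (\ref{c4}).
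\end{proof}

\section{The case where $U$ is a non-constant rational function}\label{Urational}

\begin{lem}\label{lema}
The constant $a$ in (\ref{UV}) is not $0$.
\end{lem}
\begin{proof}
Assume that $a=0$. Since $U$ is non-constant by \S\ref{Uconstant}, Lemma \ref{lempoles} shows that $h$ has finitely many poles and that $f$ has finitely many multiple zeros. Thus $f'$ has finitely many zeros, and all but finitely many zeros of $ff''$ are zeros of $X$. By Lemma \ref{lemHay} the function $\Pi$ in (\ref{Pi}) has infinitely many zeros, so that $y \im \rho(iy) \to -\infty$ and Lemma \ref{lemfew}(ii) applies.

Put $\varepsilon = 1/(y|\rho(iy)|)$. Since $-\rho$ maps $\HH$ into itself, Cauchy's estimate on $|z - iy| \leq y/2$ shows that $X_1(iy)$ and $Y_1(iy)$ are both $1 + O(\varepsilon)$. Hence $b = 0$ and $V(\infty) = 1$. Furthermore $1/X = h_1/h = O(\varepsilon)$ and $\lambda = \rho(1 + O(\varepsilon))$ at $iy$. The last formula of (\ref{lam}) now gives
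$$
h_1(iy) = - \frac1{\rho(iy)} + O\left( \frac1{y|\rho(iy)|^2} \right),
$$
and the same holds for $k_1$. Thus the real function $P = (h_1 + k_1)/2$ satisfies
\begin{equation}\label{r1}
\im P(iy) = -(1+o(1)) \im \frac1{\rho(iy)} \quad \hbox{as $y \to +\infty$}.
\end{equation}

Consider $G(z) = z - P(z)$. This function is real and of finite order, and $G(z) \sim z$ in every sector $|x| \leq K|y|$. Since $G' = (1+V)Y_1/2$ has finitely many non-real zeros, $G$ has finitely many non-real critical values, and by Lemma \ref{lemav} it has no finite non-real asymptotic values. For large $r$ the simply connected domain $\Omega = \{ w \in \HH : |w| > r\}$ therefore contains no singular values of $G^{-1}$. Let $\psi$ be the branch of $G^{-1}$ on $\Omega$ with $\psi(G(iy)) = iy$ for all large $y$. Since $G$ is real, $\psi(\Omega) \subseteq \HH$. The function $J(w) = w + r^2/w$ maps $\Omega$ conformally onto $\HH$, and $\psi \circ J^{-1}$ is a self-map of $\HH$ with angular derivative $1$ at infinity. Hence
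$$
y \geq \im J(G(iy)) = y - \im P(iy) - O(1/y).
$$
Combined with (\ref{r1}), this shows that $y \im (1/\rho(iy))$ is bounded, so that $1/\rho(iy) = c + O(1/y)$ with $c$ real. If $c \neq 0$ then $y \im \rho(iy)$ is bounded, which is not the case, while $c = 0$ contradicts the estimate $\rho(iy) = o(y)$.
\end{proof}

\section{Two lemmas concerning limit functions}

From now on $a \neq 0$. The remaining cases are handled by taking limits of translates of $h$ along the real axis, and this section identifies the possible limits.

\begin{lem}\label{lemlarge}
Let $x_n$ and $t_n$ be real, with $|x_n| \to \infty$ and $|t_n| \to \infty$. Suppose that $h(z + x_n)/t_n \to H(z)$, locally uniformly outside a discrete closed subset of $\R$, where $H$ is a non-constant meromorphic function of order at most $1$ in the plane. Then $H'/H$ is constant.
\end{lem}
\begin{proof}
After passing to a subsequence, $U(z + x_n)$ tends to $U_0(z) = e^{i(az+d)}$ with $d \in \R$. Since $X(z+x_n)/t_n \to -H'(z)$, it follows that $H' = U_0 \widetilde H'$ and that $H'$ has no non-real zeros or poles. Because $|h'| \leq 1$ at the zeros of $h$, a non-real zero of $H$ would be a zero of $H'$, and so there is none. Hence $H/\widetilde H = e^{i(\kappa z + d')}$ with $\kappa, d' \in \R$. The function $Q = H'/H$ satisfies
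$$
Q - \widetilde Q = i\kappa, \quad Q/\widetilde Q = w = e^{i(\gamma z + d - d')}, \quad \gamma = a - \kappa,
$$
and so $Q(1 - 1/w) = i\kappa$. If $\gamma = 0$ then $\kappa \neq 0$ and $Q$ is constant.

Suppose that $\gamma \neq 0$. Then $H$ is a constant multiple of $(1-w)^N$, where $N = \kappa/\gamma$ is a non-zero integer, and $N \neq -1$ because $a \neq 0$. Off the real axis,
$$
X_1(z + x_n) \to 1 + \left( \frac1Q \right)' = 1 + \frac1{Nw}.
$$
This limit has no non-real zeros, by Hurwitz' theorem, which forces $N = 1$. But then $1/H$ has a simple pole, and the integral of $1/h(z+x_n)$ around a small circle about it is non-zero and tends to $0$. This is impossible since $1/h = f'/f$.
\end{proof}

The second lemma concerns an arbitrary function $F$, for which the notation of (\ref{defs}) and (\ref{UV}) is borrowed. The identities (\ref{Delta}) and (\ref{ode}) remain valid.

\begin{lem}\label{lemexact}
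Let $F$ be meromorphic in the plane, such that $F$, $F'$, $F''$ and $F'''$ have only real zeros, and define $h, X, U, V$ with $F$ in place of $f$. Assume that $h$ is entire, that $V \equiv 1$, and that $U(z) = e^{i(az+d)}$ with $a, d$ real and $a \neq 0$. Then every zero of $X$ is simple and is a zero of $h$.
\end{lem}
\begin{proof}
A real affine change of variable makes $U = w = e^{-iz}$. Write $\theta = w \, d/dw = i \, d/dz$ and $h = i\eta$, so that $h' = \theta\eta$ and $\theta F/F = 1/\eta$. By (\ref{Delta}), $h_1 - \widetilde h_1 = i\kappa$ with $\kappa$ a real constant, and (\ref{ode}) becomes
\begin{equation}\label{e1}
\kappa (\theta X - X) + \eta = 1 - w.
\end{equation}
Applying $\theta$ shows that $\Xi = X - 1 - w$ satisfies $\kappa(\theta^2 - \theta)\Xi = \Xi$.

Suppose that $\Xi \equiv 0$. Then
$$
\eta = 1 + \kappa - w, \quad X_1 = \frac{w^2 + (4+\kappa)w + 1}{(1+w)^2}.
$$
Since $X_1$ has only real zeros, $-6 \leq \kappa \leq -2$. At the zeros of $h$ the derivative is $h' = -1-\kappa$, and this is at most $1$. So $\kappa = -2$ and $X = -\eta = 1 + w$, as required.

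It remains to exclude the case $\Xi \not\equiv 0$, in which $\kappa \neq 0$. Here
$$
e^{iz/2} X = 2\cos (z/2) + S, \quad S'' + (1/4 + 1/\kappa) S = 0,
$$
with $S = e^{iz/2}\Xi$ real. If $S$ is unbounded on $\R$ then $X$ has non-real zeros. Indeed, if $S$ is linear then $X$ has infinitely many zeros, of which finitely many are real. If $S = A_1 e^{\tau z} + A_2 e^{-\tau z}$ with $\tau \in \R \setminus \{0\}$ and $A_1 \neq 0$, then Rouch\'e's theorem gives zeros of $X$ near the large solutions in $\HH$ of $e^{-iz/2} + A_1e^{\tau z} = 0$. Hence $S$ is bounded, and
$$
\Xi = Aw^s + \bar A w^{1-s}, \quad
\eta = 1 + \kappa - w - \frac{Aw^s}{s} - \frac{\bar A w^{1-s}}{1-s}, \quad s(s-1) = \frac1\kappa,
$$
where $A \neq 0$ and $w^s = e^{-isz}$. Either $\kappa > 0$ and $s > 1$, or $\kappa \leq -4$ and $1/2 \leq s < 1$.

The zeros of the exponential sum $\eta$ lie in a horizontal strip and have positive density, and $1/\eta$ is bounded away from them \cite[Chapter VI]{Le}. Apply the argument principle to $F$ on long rectangles, using the limits of $1/\eta$ as $y \to \pm\infty$. The mean excess of zeros over poles of $F$, per length $2\pi$ and with multiplicities, is found to be
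\begin{equation}\label{e2}
0 \quad \hbox{if $\kappa > 0$}, \qquad \frac1{|\kappa| - 1} \quad \hbox{if $\kappa \leq -4$}.
\end{equation}
Since every zero of $\eta$ is a zero or pole of $F$, it follows that $F$ has infinitely many zeros. They are simple, because $h_1$ has no real zeros when $\kappa \neq 0$. At each of them $X = \eta = 0$ and so, by (\ref{e1}), $\Xi = -1-w$ and $\theta \Xi = (1-w)/\kappa - w$. This gives
$$
(2s-1) A w^s = \theta\Xi - (1-s)\Xi = (s-1)^2 - s^2 w .
$$
Suppose that $s > 1/2$. Since $|w| = |w^s| = 1$ at these points, taking moduli leaves at most two possibilities for $w$, and each determines $w^s$. So $s$ is rational. In all cases, therefore, $s = r/j$ in lowest terms, $\eta$ is a Laurent polynomial in $t = e^{-iz/j}$, and $F$ has at most two zeros in each period strip of width $2\pi j$. For $s = 1/2$ the last claim holds because $\eta$ is quadratic in $t$.

If $\kappa \leq -4$ then $\eta$ has $j$ distinct zeros per period strip, and by (\ref{e2}) the zeros of $F$ there outnumber the poles by $j/(|\kappa| - 1)$, which must be a positive integer. So there is at most one pole, and $3 \leq |\kappa| - 1 \leq j \leq 3$. But $\kappa = -4$ gives $j = 2$.

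If $\kappa > 0$ then $F$ is a rational function of $t$, finite and non-zero at $0$ and $\infty$, and so of degree at most $2$. It takes its value at $t = \infty$ with multiplicity $r > j$. Thus $r = 2$ and $j=1$, and the three zeros of $\eta$ are two simple zeros of $F$ and a double pole $w = \beta \neq 0$. Hence, with $B \neq 0$ a constant,
$$
\theta F = \frac{Bw}{(w - \beta)^3}, \quad \theta^3 F = \frac{Bw(4w^2 + 7\beta w + \beta^2)}{(w-\beta)^5}.
$$
The roots of the quadratic have different moduli, so $F'''$ has non-real zeros, a contradiction.
\end{proof}

\section{The case where $U$ and $V$ are both transcendental}\label{both}

The aim of this section is to prove that $b = 0$. Assume therefore that $ab \neq 0$ and, without loss of generality, that $b > 0$.

\begin{lem}\label{lemk1}
There exist positive $y_0$ and $s$ such that $\log|k_1| \geq s(y - y_0)$ for $y \geq y_0$, and $k_1'(iy)/k_1(iy) \to -is$ as $y \to +\infty$.
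\end{lem}
\begin{proof}
Let $y_0$ be large and suppose that $|k_1| \leq y$ at a point with $y \geq y_0$. Then Lemma \ref{lemlocal}(a) gives $X_1 = VY_1 = O(e^{-by})$ there, part (c) gives $\widetilde\lambda = \lambda - u = -ia + O(1/y)$, and part (d) gives $|k| > \delta y$ and $|k_1| \leq C/|a|$. By connectedness, either all this holds throughout the half-plane $y \geq y_0$, or $|k_1| > y$ throughout.

In the first case $|Y| = |k/k_1|$ tends to infinity with $y$, while $\partial \log|Y|/\partial y \to a$, so that $a > 0$. Then $h$ has finitely many poles by Lemma \ref{lempoles}, and Lemma \ref{lemfew}(i), applied to $g$, shows that $h_1$ is bounded on each line $y = y_1$ with $y_1$ large. This is absurd, since $h_1' = 1 + O(e^{-by})$.

Hence $|k_1| > y$, and $i \log k_1$ has positive imaginary part for $y > y_0$. This gives the assertions with some $s \geq 0$. Suppose that $s = 0$. Then, as $z \to \infty$ on the positive imaginary axis, $|Y_1| = |1 - k_1'| \leq e^{o(y)}$ and so $X_1 \to 0$. Parts (c) and (d) of Lemma \ref{lemlocal} give $\widetilde\lambda \to -ia$ and $M_0 \to 0$. On the other hand $\widetilde\lambda = M_0 - M_1 - k_1'/k_1 \to 0$, a contradiction.
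\end{proof}

Let $\Lambda \subseteq \R$ be the set of $1$-points of $V_0(z) = R_1(\infty)e^{ibz}$.

\begin{lem}\label{lemM2}
Let $|x| \to \infty$, with $y$ bounded and $z$ bounded away from $\Lambda$. Then
\begin{equation}\label{t1}
M_1 \to 0 \quad \hbox{and} \quad M_2 \, (UV - 1 + o(1)) \to ia .
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lemk1}, $g''/g' = O(e^{-sy})$ for $y \geq y_0$. Integration gives $B \neq 0$ with $g' = B \exp (O(e^{-sy}))$ and $g = Bz + O(1)$, and so
\begin{equation}\label{t2}
k = (z + O(1))(1 + O(e^{-sy})), \quad Y = kM_1 = O(|z|) \quad \hbox{for $y \geq y_0$}.
\end{equation}
Since $X = UY = \widetilde Y$, it follows that $X = O(|z| e^{|ay|})$ for $|y| \geq y_0$. By Lemmas \ref{lempoles} and \ref{lemgrowth} there exists $p \geq 1$ such that $(V-1)^p h$ and $(V-1)^{p+1}X$ have finitely many poles and finite order. The Phragm\'en-Lindel\"of principle gives $(V-1)^{p+1}X = O(|z|)$ as $z \to \infty$ in the strip $|y| \leq y_0$. Now integrate $h' = 1 - X$ from the line $y = -y_0$, where $h = O(|z|)$, along paths which keep away from $\Lambda$, and use the maximum principle near $\Lambda$. This yields $(V-1)^p h = O(|z| e^{|ay|})$ as $z \to \infty$ in the plane.

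Let $x_n = 2\pi n/b$ and $|n| \to \infty$. Every subsequence of $h(z + x_n)/x_n$ then has a further subsequence converging locally uniformly on $\C \setminus \Lambda$ to a function $H$ for which $(V_0-1)^pH$ is entire of exponential type. By (\ref{t2}), $H(z) \to 1$ as $y \to -\infty$, uniformly in $x$. Lemma \ref{lemlarge} therefore forces $H \equiv 1$.

Thus, with $z$ as in the statement, $h \sim z$, $k \sim z$ and $|X| + |Y| = o(|z|)$. So $L_0, L_1, M_0, M_1$ tend to $0$, and $L_2 - M_2 \to ia$ by (\ref{u}). Since $hL_2 = XX_1 = UVkM_2$, this proves (\ref{t1}).
\end{proof}

\begin{lem}\label{lemb}
The case $ab \neq 0$ does not arise.
\end{lem}
\begin{proof}
Let $\gamma = a + b$. If $\gamma = 0$ then $a < 0$, and $h$ has finitely many poles by Lemma \ref{lempoles}. Hence $k_1$ is bounded on a horizontal line in $\HH$, by Lemma \ref{lemfew}(i), and this contradicts (\ref{t1}).

If $\gamma < 0$, choose $y_1 > y_0 + 1$ with $|a|/(e^{|\gamma| y_1} - 1) < s/2$. By (\ref{t1}) the function $k_1'/k_1 = M_1 - M_2$ has modulus at most $s/2$ at all large points of the line $y = y_1$. It is $O(|z|^2)$ for $y \geq y_1$, and so bounded there by the Phragm\'en-Lindel\"of principle. Poisson's formula now gives $\limsup_{y \to +\infty} |k_1'(iy)/k_1(iy)| \leq s/2$, contrary to Lemma \ref{lemk1}.

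If $\gamma > 0$, take real $\xi_n \to +\infty$, convergent modulo $2\pi/b$, such that $(UV)(z + \xi_n) \to e^{i\gamma z}$. On a sufficiently small circle $\Gamma$ about $0$, (\ref{t1}) gives
$$
M_2(z + \xi_n) \to \frac{ia}{e^{i\gamma z} - 1}.
$$
The residue $a/\gamma$ of the limit must be an integer. It is non-zero, and less than $1$ since $b > 0$, and so it equals $-N$ with $N \geq 1$. Suitable constant multiples of $g''(z + \xi_n)$ then converge uniformly on $\Gamma$ to $(1 - e^{-i\gamma z})^{-N}$. The substitution $\tau = 1 - e^{-i\gamma z}$ shows that this function has residue $1/(i\gamma)$ at $0$. But $g''$ has integral $0$ around every closed curve.
\end{proof}

\section{Completion of the proofs of Theorems \ref{thm1} and \ref{thm2}}

By Lemmas \ref{lema} and \ref{lemb} it may now be assumed that $a < 0$ and $b = 0$, since the conclusion of Theorem \ref{thm1} is unaffected by interchanging $f$ and $g$. Lemma \ref{lempoles} shows that $h$ has finitely many poles, and so Lemma \ref{lemfew}(i) applies, with $y_0$ large. For $y \geq 2y_0$ Cauchy's estimate gives $X_1 = 1 + O(1/y)$, so that $k_1' = 1 - X_1/V$ is bounded. Since $k_1$ is bounded on the line $y = 2y_0$, it is bounded for $y \geq 2y_0$ by the Phragm\'en-Lindel\"of principle. The same is then true of $\Delta$. But $\Delta' = 1 - V + O(|z|^{-2})$ by (\ref{Delta}), and therefore
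\begin{equation}\label{f1}
V = 1 + O(|z|^{-2}), \quad \Delta = c + O(1/|z|) \quad \hbox{for $y \geq 2y_0$},
\end{equation}
with $c$ a constant. By (\ref{lam}), $h_1 \lambda \to -1$ uniformly as $y \to +\infty$. Fix $y_1 \geq 2y_0$ such that $|h_1\lambda| \geq 1/2$ on the line $y = y_1$.

\begin{lem}\label{lemlambda}
The function $\lambda$ is bounded on the line $y = y_1$.
\end{lem}
\begin{proof}
If $c \neq 0$ this follows on dividing (\ref{ode}) by $X$, since $|X| \geq 1$ and $h_1$ is bounded. Suppose that $c = 0$. On the line, $|X| \leq 2|\lambda h|$ and $|\lambda| \geq |a|/4$, so (\ref{ode}) and (\ref{f1}) give
$$
|h| \leq O(1) + O\left( |\lambda|^2 |h| / |z| \right) \quad \hbox{as $|x| \to \infty$}.
$$
Thus at large points of the line where $|\lambda| \leq |z|^{1/3}$, the function $h$ is uniformly bounded, and so is $\lambda$ by Lemma \ref{lemlocal}(a). Since $X$ has order at most $1$, the inequality $|\lambda| \leq |z|^{1/3}$ does hold for large $|z|$ outside a set of finite logarithmic measure \cite{Gun}. The lemma follows by continuity.
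\end{proof}

\begin{lem}\label{lemh1}
The function $h_1$ is rational.
\end{lem}
\begin{proof}
Since $h_1$ has finite order and is bounded for $|y| \geq y_1$, it suffices by the Phragm\'en-Lindel\"of principle to show that it has finitely many poles. Assume instead that $h_1$ has real poles $x_n$ with $|x_n| \to \infty$. These may be taken to be zeros of $X = h/h_1$. Put $t_n = |X(x_n + iy_1)| \geq 1$.

By (\ref{rho}) and Lemma \ref{lemlambda}, $\rho$ is bounded on $y = y_1$. It is $O(|z|^2)$, and hence bounded, for $y \geq y_1$. Since $|\Pi(x+iy)|$ is even in $y$ and non-decreasing in $|y|$, there exists $K$ with
$$
|\Pi(z + x_n)| \leq e^{K(|z| + 1)} |\Pi(x_n + iy_1)| \quad \hbox{for all $z$ and $n$}.
$$
Also $h(x_n + iy_1) = O(t_n)$. By (\ref{Pi}), a subsequence of $h(z + x_n)/t_n$ converges locally uniformly to an entire function $H$ of exponential type. If $t_n \to \infty$ then $H'(0) = 0$ and $|H'(iy_1)| = 1$, which contradicts Lemma \ref{lemlarge}.

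It may therefore be assumed that $h(z + x_n)$ itself converges to an entire function $h^\circ$, and that $U(z+x_n) \to U_0(z) = e^{i(az+d)}$. Put $X^\circ = 1 - (h^\circ)'$, $h_1^\circ = h^\circ/X^\circ$ and $X_1^\circ = 1 - (h_1^\circ)'$. None of these vanishes identically, because of the estimates for large $y$. By Hurwitz' theorem $X^\circ$ and $X_1^\circ$ have no non-real zeros, and by (\ref{f1})
$$
X^\circ(0) = 0, \quad X^\circ = U_0 \widetilde{X^\circ}, \quad h_1^\circ - \widetilde{h_1^\circ} = c .
$$

Next, $h^\circ = F/F'$ for a meromorphic function $F$ with only real zeros. If $c = 0$ this is clear, since (\ref{ode}) gives $iah^\circ = 1 - U_0$. If $c \neq 0$ then $h_1^\circ$ has no real zeros, so that $X^\circ = 0$ and $(h^\circ)' = 1$ at each real zero of $h^\circ$. A non-real zero of $h^\circ$ is a limit of poles of $f(z + x_n)$. These have bounded multiplicities, because the integrals of $1/h(z+x_n)$ around a small circle converge, and so $(h^\circ)' = -1/m$ there for some positive integer $m$. This proves the existence of $F$.

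Thus $F$ satisfies the hypotheses of Lemma \ref{lemexact}, and $0$ is a simple zero of both $X^\circ$ and $h^\circ$. For large $n$ it follows that $x_n$ is a simple zero of $X$, and the only zero of $X$ in a small disc about $x_n$. In this disc $h$ has a zero at which $h'$ is close to $1$, and hence equal to $1$. That point is a zero of $X$, so it is $x_n$. But then $h_1 = h/X$ is finite at $x_n$, a contradiction.
\end{proof}

By Lemma \ref{lemh1} the functions $L_1, L_2, M_1, M_2$ are rational, and so is $L_0 - M_0$ by (\ref{u}). Since $M_0 = L_0 U M_1/L_1$, this gives
$$
h = \frac{1 - UM_1/L_1}{L_0 - M_0}.
$$
Also $f'$ is the product of a rational function and $e^P$, for some polynomial $P$. Hence
$$
f = hf' = S_1 e^P + S_2 e^{P + iaz},
$$
where $S_1$ and $S_2$ are rational and not identically zero. Because $f'e^{-P}$ is rational and $a \neq 0$, the second term has derivative $0$. Therefore $f = A(1 - Re^{-iaz})$, with $A \neq 0$ constant and $R \not\equiv 0$ rational. This function has infinitely many zeros, all but finitely many of them real, which forces $R\widetilde R \equiv 1$. Theorem \ref{thm1} is proved.

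Now let $f$ be as in Theorem \ref{thm2}. Then $f$ is not a polynomial, and Theorem \ref{thm1} shows that every $f^{(m)}$ with $m \geq 1$ has finitely many zeros. The second assertion of Theorem \ref{thmLa} therefore applies and gives (\ref{form2}). In the first of those forms $n < 0$, and so in each case the derivatives of $f$ have no zeros. This proves Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

The construction inserts poles into a function of the fourth type in Theorem \ref{thmHSW}. Points $z_j = x_j + iy_j \in \HH$ will be found such that
\begin{equation}\label{p1}
\Theta(z) = - e^{iz/10} \prod_j b_j(z), \quad b_j(z) = \frac{z - z_j}{z - \bar z_j}, \quad
\hbox{satisfies} \quad \Theta'(z_j) = \frac{i}{2m_j}.
\end{equation}
The point $z_j$ is sought in the rectangle
$$
Q_j = \{ z : |x - \xi_j| \leq 1, \ 9/10 \leq y \leq 2m_j \}, \quad \xi_j \in 20\pi\Z .
$$
Choose $d_j \geq 2$, depending only on $j$ and $m_j$, such that
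\begin{equation}\label{p2}
|\log b_j(z)| + \frac{2y_j}{|z - z_j|^2} \leq \frac{2^{-j}}{100}
\quad \hbox{whenever $z_j \in Q_j$ and $|x - \xi_j| \geq d_j$},
\end{equation}
with the principal logarithm. Then take an increasing sequence $\xi_j$ for which the strips $|x - \xi_j| \leq d_j$ are disjoint. The product in (\ref{p1}) converges to a meromorphic function, and $\varepsilon_j = \sum_{n \neq j} \log b_n(z_j)$ has modulus at most $1/100$. The condition on $\Theta'(z_j)$ reads $\exp(iz_j/10 + \varepsilon_j) = y_j/m_j$, and it holds provided that
$$
x_j = \xi_j - 10 \im \varepsilon_j, \quad y_j e^{y_j/10} = m_j e^{\re \varepsilon_j}.
$$
Solving these equations for the $x_j$ and $y_j$ on the left defines a continuous self-map of the compact convex set $\prod_j Q_j$, with the product topology. The Schauder-Tychonoff theorem supplies a fixed point, and (\ref{p1}) is established.

Now define $f$ by
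$$
\frac{f'}{f} = \frac{1 - \Theta}{2i\Theta}.
$$
The only poles of the right-hand side are the $z_j$, and they are simple with residues $-m_j$. So $f$ is meromorphic and zero-free with the required poles, and it is strictly non-real since these all lie in $\HH$. The zeros of $f'$ are the $1$-points of $\Theta$, which are real because $|\Theta| < 1$ on $\HH$ and $\Theta\widetilde\Theta = 1$. Moreover
$$
\frac{ff''}{(f')^2} = 1 - W', \quad \hbox{where} \quad W = \frac{f}{f'} + i = i \, \frac{1 + \Theta}{1 - \Theta},
$$
and it remains to show that $1 - W'$ has only real zeros. The real meromorphic function $W$ maps $\HH$ into itself and $W(iy) \to i$ as $y \to +\infty$. By Chebotarev's representation \cite[Chapter VII]{Le},
$$
W'(z) = \sum_{n \in \Z} \frac{A_n}{(z - t_n)^2}, \quad A_n > 0,
$$
where the $t_n$ are the $1$-points of $\Theta$, in increasing order.

On $\R$ write $\Theta = e^{i\varphi}$, so that $W = -\cot(\varphi/2)$ and
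$$
\varphi'(x) = \frac1{10} + \sum_j \frac{2y_j}{|x - z_j|^2}.
$$
Each interval $(t_n, t_{n+1})$ contains a point $x$ with $\Theta(x) = -1$, and there $W'(x) = \varphi'(x)/2$. Suppose that $\varphi'(x) \geq 2$. By (\ref{p2}), $x$ lies in one of the strips, and for the corresponding $j$ the term $2y_j/|x - z_j|^2$ is at least $1.89$. Since $y_j \geq 9/10$, this gives $y_j < 1.1$ and $|x - x_j| \leq y_j/2$. Hence $|\arg(-b_j(x))| < 1$ and $|x - \xi_j| < 2$, and so $|\arg \Theta(x)| < 2$, a contradiction. Thus $W' < 1$ somewhere in each interval $(t_n, t_{n+1})$.

The rational function $1 - \sum_{|n| \leq N} A_n (z - t_n)^{-2}$ is therefore positive somewhere between any two consecutive poles. On $\R$ it tends to $-\infty$ at each pole and to $1$ at $\pm\infty$, so all of its $4N+2$ zeros are real. Letting $N \to \infty$ and applying Hurwitz' theorem completes the proof.

\end{document}
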